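# Efficient Root-$NT$ Inference in Nonseparable Panel Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence intervals for average structural functions in nonseparable panel models with unobserved unit and time effects. The unit effects have dimension $d$ and can be recovered from the units' mean paths, while the time effects are unrestricted. If outcomes and assignment probabilities have smoothness $s>\max(1,d/2)$ in the unit effects, our estimator is $\sqrt{NT}$-consistent and asymptotically normal without bias. With treatments independent over time, it is as precise as if the effects were observed. Under staggered adoption the unobserved effects have a cost: we derive the efficiency bound and attain it. For $s<d/2$, no estimator is uniformly $\sqrt{NT}$-consistent, even with observed effects.

**Keywords:** Nonseparable panel, Nonlinear factor model, Staggered adoption, Efficiency bound, Cross-fitting.

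## 1. Introduction

Panel data allow a researcher to control for confounders that she never sees. Nonseparable models do this without specifying how the confounders interact with each other or with the treatment. A panel of $N$ units and $T$ periods has $NT$ observations, so one would like to estimate average effects at rate $\sqrt{NT}$ and report a standard error. This paper gives conditions under which that is possible and finds the best attainable variance.

We work with the model of Fernández-Val, Freeman and Weidner (2021), henceforth FFW. They prove consistency of a matrix-completion estimator, and obtain a rate for a matching estimator under high-level conditions on its weights. They leave inference open. Their consistency theorem also requires the matrix of assignment residuals to have spectral norm $O_P(\sqrt{N+T})$. Under staggered adoption, the design of their application, that norm is typically of order $\sqrt{NT}$.

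Our main result is a polynomial-time estimator with a centered normal limit at rate $\sqrt{NT}$ and a consistent standard error. It covers both independent assignment and staggered adoption. The key conditions are smoothness in the unit effects and a version of the injectivity condition that FFW use for matching. We need no assumption on rank, eigenvalue gaps or the dynamics of the time effects.

Two lower bounds accompany this result. The first shows that the estimator is efficient. Under independent assignment its variance is the bound of Hahn (1998) for observed confounders, without the term due to sampling the confounders. Under staggered adoption, with error variances constant over time, the bound is in general larger and solves an explicit quadratic program. The second lower bound shows that our smoothness threshold cannot be lowered when $d\ge2$.

The difficulty is that unit effects can be learned only up to errors of order $T^{-1/2}$. The usual product-of-errors bound for a doubly robust estimator is then of order $1/T$, as large as the standard error. Under staggered adoption the same errors also enter at first order, because they do not average out over time. We handle the first problem by computing outcome regressions and weights from independent estimates of the unit effects. We handle the second with weights that balance each unit's local factors over time. A finite recursion then removes the bias that comes from inverting noisy propensity scores.

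The closest results for treatment effects in nonlinear factor models are those of Feng (2020), Deaner, Hsiang and Zeleneev (2025) and Zhang (2026), who obtain $\sqrt N$ inference for a cross section or a given period. Their remainders are shown to be $o_P(N^{-1/2})$, so averaging over periods does not deliver our rate. Athey and Imbens (2025) establish identification. Abadie et al. (2024), Chernozhukov et al. (2023) and Choi, Kwon and Liao (2024) develop inference under exact or approximate low-rank conditions. Arkhangelsky et al. (2021) do so when the treated block is a vanishing part of the panel. Beyhum and Mugnier (2024) and Freeman and Kristensen (2026) reach the rate $\sqrt{NT}$ for a common slope in a linear regression with an additive nonparametric two-way term. To our knowledge, neither $\sqrt{NT}$ inference nor the efficiency bound under staggered adoption was available for the nonseparable model.

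Several ingredients come from earlier work. The form of the estimator is due to Robins, Rotnitzky and Zhao (1994). Separate training samples with undersmoothing were studied by Newey and Robins (2018) and McClean et al. (2024), and with latent confounders by Zhang (2026). Our recursion is related to the higher-order corrections of Robins et al. (2008). Comparing units through inner products with third units is due to Zhang, Levina and Zhu (2017), and Feng (2020) uses local principal components. Our efficient weights are a local, interactive counterpart of those of Borusyak, Jaravel and Spiess (2024) for additive effects.

Section 2 gives the model, Section 3 the estimator and its distribution, and Section 4 the lower bounds. The Appendix contains the proofs.

## 2. Model and Effects of Interest

In FFW, $Y_{it}=g(X_{it},A_i,B_t,U_{it})$, where $A_i$ and $B_t$ are unobserved effects. We take $X_{it}$ binary and condition on the effects throughout. Fix $x\in\{0,1\}$ and let $D_{it}=1\{X_{it}=x\}$. Let $m_t(a)$ be the mean potential outcome under $x$ in period $t$ of a unit with effect $a\in[0,1]^d$. The time effects enter only through the subscript $t$. The parameter of interest is
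$$\theta=\frac1{NT}\sum_{i,t}(1-\lambda D_{it})\,m_t(A_i),\qquad\lambda\in\{0,1\}.$$
For $\lambda=0$ this is the average structural function $\mu(x)$ of FFW. For $\lambda=1$, multiplying by the observed ratio $NT/\sum_{i,t}(1-D_{it})$ gives their conditional version $\mu(x\mid\{1-x\})$. With $x=0$, the latter is the counterfactual mean needed for the effect on the treated.

For $s>0$ let $L=\lceil s\rceil-1$. The norm $\|f\|_s$ is the largest among the sup norms of the partial derivatives of $f$ up to order $L$ and the $(s-L)$-Hölder constants of those of order $L$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. The positive constants $c,C$, as well as $s$ and $d$, are fixed. Everything else may change with $N$, so the results hold uniformly over the models described.

**Assumption 2.1 (Outcomes).** We have $cN\le T\le CN$ and $\|m_t\|_s\le C$. If $D_{it}=1$, then $Y_{it}=m_t(A_i)+E_{it}$. The errors $E_{it}$, defined for all $(i,t)$, are independent of each other and of the treatments. They have mean zero, variances $\sigma_{it}^2\ge c$, and $\mathrm E\exp(E_{it}^2/C)\le2$.

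**Assumption 2.2 (Assignment).** One of the following holds.

- *Design I (independent assignment).* The $D_{it}$ are independent, with $\Pr(D_{it}=1)=p_t(A_i)$, $p_t\ge c$ and $\|p_t\|_s\le C$. Put $\mathbb T_0=\{1,\dots,T\}$.
- *Design II (staggered adoption).* Here $x=0$ and $D_{it}=1\{t<\tau_i\}$. The dates $\tau_i\in\{T_0+1,\dots,T,\infty\}$ are independent, and $T_0\ge cT$. They satisfy $\Pr(\tau_i=\tau)=\pi_\tau(A_i)$, where $\pi(a)$ is a probability vector, $\pi_\infty\ge c$ and $\sum_\tau\|\pi_\tau\|_s\le C$. Put $\mathbb T_0=\{1,\dots,T_0\}$ and $p_t=\sum_{\tau>t}\pi_\tau$.

Outcomes in cells with $D_{it}=0$ are unrestricted. In particular, Design II allows arbitrary dynamic treatment effects. Let $Z_{it}=(D_{it},D_{it}Y_{it})'$, which is always observed and has mean $z_t(A_i)$, where $z_t=(p_t,p_tm_t)'$.

**Assumption 2.3 (Unit effects).** (a) Every cube $Q\subset[0,1]^d$ of volume $|Q|\ge(\log N)^2/N$ contains between $cN|Q|$ and $CN|Q|$ of the $A_i$. (b) For all $a,a'$,
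$$\frac1{|\mathbb T_0|}\sum_{t\in\mathbb T_0}|z_t(a)-z_t(a')|^2\ge c\,|a-a'|^2.$$

Part (a) holds with probability approaching one for independent draws from a density bounded above and away from zero. Part (b) says that different units have different mean paths. Because $p_t\ge c$, it suffices that the inequality hold with $m_t$ in place of $z_t$.

**Example 1 (Factor model with unknown link).** Let $m_t(a)=F(b_t+a'B_t)$, with $F$ smooth, $F'>0$ and $(b_t,B_t)$ bounded. Part (b) holds if the smallest eigenvalue of $|\mathbb T_0|^{-1}\sum_{t\in\mathbb T_0}B_tB_t'$ is bounded away from zero. This covers linear, logit and probit factor models.

**Example 2 (Injective loadings).** Let $m_t(a)=m(a,B_t)$ with i.i.d. $B_t$ and $s>1$. Assumption 4.1(e) of FFW bounds $|a-a'|$ by a multiple of the distance between the loadings on the first $R$ factors of $m$. Take $R$ fixed, with $R$th singular value $s_R>0$. The square of that distance is at most $s_R^{-1}\mathrm E\{m(a,B_t)-m(a',B_t)\}^2$. A uniform law of large numbers for the equicontinuous difference quotients then gives part (b) with probability approaching one.

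## 3. Estimation via Two-Way Balancing

From here on $s>\max(1,d/2)$, except in Section 4.2.

### 3.1. Oracle weights

Given estimates $\hat m_{it}$ of $m_t(A_i)$ and weights $w_{it}$, a doubly robust estimator averages $\hat m_{it}+D_{it}w_{it}(Y_{it}-\hat m_{it})$. The estimation error in $\hat m_{it}$ is therefore multiplied by $1-D_{it}w_{it}$. That error has two parts. One comes from estimating the function $m_t$. The other is approximately $\nabla m_t(A_i)'\varepsilon_i$, where $\varepsilon_i$ is the error in locating unit $i$. To neutralize both we ask for
$$\mathrm E[D_{it}w_{it}]=1\ \text{ for all }t,\qquad\sum_t(1-D_{it}w_{it})\nabla m_t(A_i)=0.\tag{3.1}$$

In Design I we take $w_{it}=1/p_t(A_i)$. The second condition then holds up to $O_P(\sqrt T)$, which is enough.

In Design II inverse probability weights generally violate it by a term of order $T$. We instead take the function of $\tau_i$ that minimizes $\sum_t\mathrm E[D_{it}w_{it}^2]$ subject to (3.1). For a unit with effect $a$, let $J$ be the $T\times d$ matrix with rows $\nabla m_t(a)'$, let $\pi=\pi(a)$, and let $\mathbf 1$ be the $T$-vector of ones. Define
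$$\Delta_\tau=\mathrm{diag}(1\{t<\tau\})_{t\le T},\qquad R_\tau=J(J'\Delta_\tau J)^{-1}J',$$
$$\gamma=\Big[R_\infty+\sum_\tau\pi_\tau(\Delta_\tau-\Delta_\tau R_\tau\Delta_\tau)\Big]^{-1}\Big[\mathbf 1-\sum_\tau\pi_\tau\Delta_\tau R_\tau\mathbf 1\Big],\qquad r(\tau)=R_\tau(\mathbf 1-\Delta_\tau\gamma).\tag{3.2}$$
Lemma A.3 shows that the minimizer is $w_{it}=\gamma_t+r_t(\tau_i)$, evaluated at $a=A_i$. To use one notation for both designs, we set $\gamma_t=1/p_t$ and $r=0$ in Design I, where arguments $\tau$ are to be ignored.

### 3.2. The estimator

Choose $h=N^{-\beta}$, $h_0=1/\log N$ and an integer $K$ such that
$$\frac1{2s}<\beta<\min\Big(\frac12,\frac1d\Big),\qquad K(1-\beta d)\ge1.$$
Such a $\beta$ exists exactly when $s>\max(1,d/2)$.

Assign the units to $K+4$ groups and the periods to three groups, independently and uniformly at random. To treat cell $(i,t)$, label the unit groups cyclically as $\mathbb I,\mathbb J,\mathbb M,\mathbb L_0,\dots,\mathbb L_K$, starting from the one that contains $i$. Let $S$ be the group that contains $t$. Let $F_0$ and $F_1$ be the intersections of $\mathbb T_0$ with the next two groups of periods.

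**Step 1 (Local coordinates).** For $l\notin\mathbb J$ and $k=0,1$, compute the vector
$$\hat\Lambda_l^k=|\mathbb J|^{-1/2}\Big(\frac1{|F_k|}\sum_{u\in F_k}Z_{ju}'Z_{lu}\Big)_{j\in\mathbb J}.$$
Define a wide and a narrow neighborhood,
$$\mathcal C_i=\{l\in\mathbb L_0:|\hat\Lambda_l^0-\hat\Lambda_i^0|\le h_0\},\qquad\mathcal N_i=\{l\notin\mathbb J:|\hat\Lambda_l^0-\hat\Lambda_i^0|\le h\}.$$
Let $H_i$ collect $d$ leading orthonormal eigenvectors of $\sum_{l\in\mathcal C_i}(\hat\Lambda_l^0-\hat\Lambda_i^0)(\hat\Lambda_l^0-\hat\Lambda_i^0)'$. Put $x_{il}^k=H_i'(\hat\Lambda_l^k-\hat\Lambda_i^k)/h$.

**Step 2 (Outcome regression).** Regress $Y_{lt}$ on all monomials of degree at most $L$ in $x_{il}^1$, using the units $l\in\mathcal N_i\cap\mathbb M$ with $D_{lt}=1$. Write the intercept as $\hat m_{it}=\sum_l\kappa^M_{ilt}Y_{lt}$.

**Step 3 (Starting weights).** In Design I put $\hat r_{it}=0$. In Design II, let row $u\le T$ of $\hat J_i$ be the sample covariance between $Y_{lu}$ and $H_i'\hat\Lambda_l^0/h_0^2$ over the never-treated $l\in\mathcal C_i$. Compute $\hat r_{it}(\tau)$ from (3.2), with $\hat J_i$ in place of $J$ and the empirical distribution of $\{\tau_l:l\in\mathcal C_i\}$ in place of $\pi$.

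**Step 4 (Calibration).** For $j=0,\dots,K$, let $\kappa^j_{il}$ be the weights that give the intercept in a regression on the monomials of degree at most $L$ in $x_{il}^0$, using $l\in\mathcal N_i\cap\mathbb L_j$. Put $\bar p_{it}=\sum_l\kappa^0_{il}D_{lt}$ and $\hat w^0_{it}(\tau)=\hat r_{it}(\tau)$. For $j=1,\dots,K$ update
$$\hat w^j_{it}(\tau)=\hat w^{j-1}_{it}(\tau)+\frac1{\bar p_{it}}\Big[1-\sum_{l\in\mathbb L_j}\kappa^j_{il}D_{lt}\,\hat w^{j-1}_{it}(\tau_l)\Big].\tag{3.3}$$
Finally, let $\hat w_{it}=\hat w^K_{it}(\tau_i)$.

Weights $\kappa$ are zero for units outside the regression, and any quantity left undefined is set to zero. The estimator and its variance estimator are
$$\hat\theta=\frac1{NT}\sum_{i,t}\big[\hat m_{it}+D_{it}\hat w_{it}(Y_{it}-\hat m_{it})-\lambda D_{it}Y_{it}\big],\qquad\hat V=\frac1{NT}\sum_{i,t}D_{it}(\hat w_{it}-\lambda)^2(Y_{it}-\hat m_{it})^2.$$

### 3.3. Limit distribution

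Define
$$V=\frac1{NT}\sum_{i,t}\sigma_{it}^2\,\mathrm E\big[D_{it}(w_{it}-\lambda)^2\big].$$
We assume that $V$ is bounded away from zero. By the Cauchy–Schwarz inequality and (3.1), this is automatic for $\lambda=0$. For $\lambda=1$ it holds if the expected share of cells with $D_{it}=0$ is bounded away from zero.

**Theorem 3.1.** *Let Assumptions 2.1–2.3 hold with $s>\max(1,d/2)$. In both designs, $V=O(1)$, $\hat V=V+o_P(1)$, and*
$$\sqrt{NT}\,(\hat\theta-\theta)=\frac1{\sqrt{NT}}\sum_{i,t}D_{it}(w_{it}-\lambda)E_{it}+o_P(1).\tag{3.4}$$
*Consequently, $\sqrt{NT/\hat V}\,(\hat\theta-\theta)\to_d\mathcal N(0,1)$.*

Thus $\hat\theta\pm1.96\sqrt{\hat V/(NT)}$ is an asymptotically valid 95% confidence interval. In Design II, rescaling the interval for $\lambda=1$ and subtracting it from the mean treated outcome gives an interval for the effect on the treated, defined with the realized treated outcomes. In Design I, suppose the assumptions hold jointly for both values of $x$. The two expansions then involve disjoint cells, so their variances add for the average treatment effect $\mu(1)-\mu(0)$.

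**Remark 1 (Scope).** Two derivatives, as in the matching theory of FFW, suffice for $d\le3$. Unlike FFW, we also need smooth assignment probabilities. The dimension need not be known: by Lemma A.1(c), $\log(|\mathcal C_i|/N)/\log h_0$ rounds to $d$ with probability approaching one, and $\mathcal C_i$ can be computed from a preliminary split. We do not treat serially correlated errors. The many sample splits serve the asymptotic argument, and we make no claim about small panels.

## 4. Limits to Estimation

### 4.1. Efficiency

Let $V_{\rm obs}$ denote $V$ with $1/p_t(A_i)$ in place of $w_{it}$. It is the variance of the doubly robust estimator that knows $A_i$, $m_t$ and $p_t$. In Design I, $V=V_{\rm obs}$. In Design II, the first part of (3.1) gives
$$V-V_{\rm obs}=\frac1{NT}\sum_{i,t}\sigma_{it}^2\,\mathrm E\big[D_{it}\{w_{it}-1/p_t(A_i)\}^2\big]\ge0.$$
The next result shows that this excess cannot be avoided. As is customary with fixed effects, the comparison is conditional on the realized treatments.

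**Theorem 4.1.** *In addition to the conditions of Theorem 3.1, let the errors be normal with $\sigma_{it}^2=\sigma_t^2(A_i)$, where the functions $\sigma_t^2$ are uniformly Lipschitz. In Design II, let $\sigma_t^2$ not depend on $t$. There is a family of models, indexed by $v\in\mathbb R$ and equal to the given one at $v=0$, with the following properties.*

*(a) The law of the treatments does not depend on $v$. Given the treatments, $Y_{it}=m_t^v(A_i^v)+E_{it}$ when $D_{it}=1$. Uniformly over bounded $v$, $\max_t\|m_t^v-m_t\|_s\to0$ and $\max_i|A_i^v-A_i|=O(1/N)$. In Design I, $A_i^v=A_i$. In Design II, $A_i^v$ depends on $\tau_i$.*

*(b) Let $\theta^v$ be the target in model $v$. Every estimator $\tilde\theta$ satisfies*
$$\lim_{M\to\infty}\liminf_{N\to\infty}\sup_{|v|\le M}\frac{NT\,\mathrm E_v(\tilde\theta-\theta^v)^2}{V}\ge1.$$

*(c) For each fixed $v$, $\sqrt{NT/V}\,(\hat\theta-\theta^v)\to_d\mathcal N(0,1)$ in model $v$.*

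**Example 3 (One adoption date).** Suppose unit $i$ adopts at $T_0+1$ with probability $1-p_i$, and otherwise never. Let
$$G_i=\sum_{t\le T_0}\nabla m_t(A_i)\nabla m_t(A_i)',\qquad q_i=\sum_{t>T_0}\nabla m_t(A_i).$$
The optimal weights after $T_0$ equal $1/p_i$. Up to $T_0$ they equal $1+(1-D_{iT}/p_i)\nabla m_t(A_i)'G_i^{-1}q_i$. With $\sigma_{it}^2=\sigma^2$,
$$V-V_{\rm obs}=\frac{\sigma^2}{NT}\sum_i\frac{1-p_i}{p_i}\,q_i'G_i^{-1}q_i.$$
This is of order one whenever a nonvanishing share of units has $|q_i|\asymp T$ and $1-p_i\ge c$. For additive effects, $q_i'G_i^{-1}q_i=(T-T_0)^2/T_0$, the familiar price of estimating unit effects from pre-treatment periods.

### 4.2. Necessity of the smoothness condition

**Theorem 4.2.** *Let $0<s<d/2$, take either design and either value of $\lambda$, and let $N=T$ run through the $d$th powers of the integers. For suitable constants in Assumptions 2.1–2.3, and even if the $A_i$ are known,*
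$$\liminf_{N\to\infty}\ \inf_{\tilde\theta}\ \sup\ \Pr\big(|\tilde\theta-\theta|\ge N^{-2s/d}/64\big)\ge\tfrac12,$$
*where the supremum is over the models that satisfy those assumptions.*

Since $N^{-2s/d}\gg(NT)^{-1/2}$, uniform $\sqrt{NT}$-consistency fails. For $d\ge2$, the threshold $d/2$ is therefore exact, and it is the same whether or not the unit effects are observed. We leave open the boundary $s=d/2$ and, when $d=1$, the range $1/2<s\le1$. The proof perturbs the outcome and the propensity score together, as in Robins et al. (2009).

## Appendix A: Proofs of Results

Constants $c,C,\epsilon>0$ may change from line to line. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-q})$ for every $q$. We write $\xi\prec b$, or $\xi=O_\prec(b)$, if $|\xi|\le N^{\epsilon'}b$ w.o.p. for every $\epsilon'>0$. Such bounds, and $o(\cdot)$ bounds that hold w.o.p., are uniform in all indices by the union bound.

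We use two standard facts about independent, centered, uniformly sub-Gaussian variables (Vershynin, 2018, Theorems 2.6.3 and 4.4.5). The first is Hoeffding's inequality, by which a linear combination with coefficient vector $b$ is $O_\prec(|b|)$. The second is that an $N\times T$ matrix of such variables has spectral norm at most $C\sqrt N$ w.o.p.

Put $n=Nh^d$ and $s_1=\min(s-1,1)$. The choice of $\beta$ and $K$ gives
$$h^s+hN^{-1/2}+(Nh)^{-1}+(Nn)^{-1/2}\le CN^{-1/2-\epsilon},\qquad n\ge N^\epsilon,\qquad n^{-K/2}\le N^{-1/2}.\tag{A.1}$$

There are finitely many blocks $\mathbb I\times S$. We fix one, and take $i\in\mathbb I$ and $t\in S$ unless stated otherwise. Let $\mathcal G_0$ be generated by the groups, the data of $\mathbb J$, and the data of all units in the periods $F_0$. Let $\mathcal G$ also include the data of $\mathbb L_0$. Here "data" means treatments and errors. Given $\mathcal G$, the following variables are mutually independent and keep their original laws:

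- **(B1)** for each $l\in\mathbb I\cup\mathbb M$, the vector $(Z_{lu})_{u\in F_1}$;
- **(B2)** for each $l\notin\mathbb J\cup\mathbb L_0$, the vector $(D_{lt})_{t\in S}$ in Design I, or the date $\tau_l$ in Design II;
- **(B3)** each $E_{lt}$ with $l\in\mathbb I\cup\mathbb M$ and $t\in S$.

The weight $\hat w_{it}$ depends only on $\mathcal G$ and on (B2) for unit $i$ and the groups $\mathbb L_1,\dots,\mathbb L_K$. The weights $\kappa^M_{ilt}$ depend only on $\mathcal G$, (B1), and (B2) for the group $\mathbb M$.

We state three lemmas, then prove the theorems, and prove the lemmas last. Let $\Lambda^k(a)$ be defined like $\hat\Lambda^k_l$, with $z_u(a)$ in place of $Z_{lu}$. Put
$$e_l^k=\hat\Lambda_l^k-\Lambda^k(A_l),\qquad\Phi_i^k=H_i'\nabla\Lambda^k(A_i),\qquad\varepsilon_i=(\Phi_i^1)^{-1}H_i'e_i^1.$$

**Lemma A.1 (Coordinates).** *The following hold w.o.p.*

*(a) For each group and each period $u$, every cube $Q\subset[0,1]^d$ of side at least $h/\log N$ contains at least $cN|Q|$ units of that group with $D_{lu}=1$.*

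*(b) We have $c|a-a'|\le|\Lambda^k(a)-\Lambda^k(a')|\le C|a-a'|$ and $|e_l^k|\prec N^{-1/2}$. For unit vectors $y$, $\|y'\Lambda^k\|_s\le C$. Given the groups and the data of $\mathbb J$, the $e_l^k$ are centered and independent across $l$, and $y'e_l^k$ is sub-Gaussian with parameter $C/\sqrt N$.*

*(c) Let $\mathbb S$ be the intersection of $\mathcal N_i$ with a group other than $\mathbb J$, possibly restricted to $D_{lt}=1$. Put $y_l=(A_l-A_i)/h$. Then $cn\le|\mathbb S|\le Cn$ and $|y_l|\le C$ on $\mathbb S$. For every polynomial $P$ of degree at most $L$ whose coefficient vector has norm one, $|\mathbb S|^{-1}\sum_{l\in\mathbb S}P(y_l)^2\ge c$. The same holds, with $h_0$ in place of $h$, for $\mathcal C_i$ and for its never-treated subset in Design II.*

*(d) The singular values of $\Phi_i^k$ lie in $[c,C]$.*

**Lemma A.2 (Local regressions).** *(a) W.o.p., all weights $\kappa$ are bounded by $C/n$, and at most $Cn$ of them are nonzero for fixed $i$ or for fixed $l$, given $j$ or $t$.*

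*(b) Simultaneously over all $f$, $\sum_l\kappa^j_{il}f(A_l)-f(A_i)\prec N^{-1/2}\|f\|_s$.*

*(c) We have*
$$\hat m_{it}-m_t(A_i)=\nabla m_t(A_i)'\varepsilon_i+\sum_{l\in\mathbb M}\kappa^M_{ilt}E_{lt}+\zeta_{it},\qquad\zeta_{it}\prec N^{-1/2-\epsilon},$$
*where $\zeta_{it}$ depends only on $\mathcal G$, (B1), and (B2) for $\mathbb M$.*

**Lemma A.3 (Weights).** *(a) In Design II, (3.2) solves the program of Section 3.1, and $r_t(\tau)=\nabla m_t(a)'\alpha(\tau,a)$ for a vector $\alpha(\tau,a)$. In both designs, $\gamma_t$ and $\alpha$ are bounded (with $\alpha=0$ in Design I), and $|\gamma(a)-\gamma(a')|\le C\sqrt T|a-a'|^{s_1}$.*

*(b) We have $\max_\tau|\hat w^j_{it}(\tau)|\prec1$, and $\sum_{t\in S}(\hat w_{it}-w_{it})^2=o(N)$ w.o.p.*

*(c) Let $\delta_{it}$ be the mean of $1-D_{it}\hat w_{it}$ over unit $i$'s variables in (B2), holding everything else fixed. Then*
$$\delta_{it}=\sum_{j=1}^Kb^j_{it}\sum_{l\in\mathbb L_j}\kappa^j_{il}\nu^j_{ilt}+O_\prec(N^{-1/2}).\tag{A.2}$$
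*The $b^j_{it}$ are $\mathcal G$-measurable and bounded w.o.p. Given $\mathcal G$ and (B2) for $\mathbb L_1,\dots,\mathbb L_{j-1}$, each $\nu^j_{ilt}$ is a centered function of unit $l$'s variables in (B2), with sup norm $O_\prec(1)$. In particular, $\delta_{it}\prec n^{-1/2}$.*

**Proof of Theorem 3.1.** Write $m_{it}=m_t(A_i)$ and $J_{it}=\nabla m_t(A_i)$. We have the identity
$$\hat m_{it}+D_{it}\hat w_{it}(Y_{it}-\hat m_{it})-m_{it}=D_{it}w_{it}E_{it}+D_{it}(\hat w_{it}-w_{it})E_{it}+(1-D_{it}\hat w_{it})(\hat m_{it}-m_{it}).$$
The term in $\lambda$ contributes $-\lambda D_{it}E_{it}$ to the error. By Lemma A.2(c), the expansion (3.4) follows if each of the following sums over $\mathbb I\times S$ is $o_P(N)$:
$$e_1=\sum_{i,t}D_{it}(\hat w_{it}-w_{it})E_{it},\qquad e_2=\sum_{i,t}(1-D_{it}\hat w_{it})J_{it}'\varepsilon_i,$$
$$e_3=\sum_{i,t}(1-D_{it}\hat w_{it})\sum_{l\in\mathbb M}\kappa^M_{ilt}E_{lt},\qquad e_4=\sum_{i,t}(1-D_{it}\hat w_{it})\zeta_{it}.$$

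*Bound on $e_1$.* Given $\mathcal G$ and (B2), $e_1$ has mean zero and variance at most $C\sum_{i,t}(\hat w_{it}-w_{it})^2$. This is $o(N^2)$ w.o.p. by Lemma A.3(b).

*Bound on $e_2$.* We first show that
$$\sum_{t\in S}(1-D_{it}w_{it})J_{it}\prec\sqrt N.$$
In Design I this is Hoeffding's inequality over the treatments. In Design II the sum over all periods is zero by (3.1). The sum over $S$ therefore equals $\sum_{t\le T}(1\{t\in S\}-1/3)(1-D_{it}w_{it})J_{it}$, and Hoeffding's inequality applies over the random choice of $S$.

Lemma A.3(b) and the Cauchy–Schwarz inequality now give $|\sum_{t\in S}(1-D_{it}\hat w_{it})J_{it}|=o(N)$ w.o.p. Given $\mathcal G$ and (B2), the $\varepsilon_i$ are independent and centered. By Lemma A.1(b) and (d), their second moments are at most $C/N$ w.o.p. The conditional variance of $e_2$ is thus $N\cdot o(N^2)\cdot C/N=o(N^2)$.

*Bound on $e_3$.* The coefficient of $E_{lt}$ is $\sum_i\kappa^M_{ilt}(1-D_{it}\hat w_{it})$. Condition on everything except (B2) for $\mathbb I$. The summands are then independent and of size $O_\prec(1/n)$, and at most $Cn$ of them are nonzero. Their means are $\kappa^M_{ilt}\delta_{it}$, with $\delta_{it}\prec n^{-1/2}$. Hence the coefficient is $O_\prec(n^{-1/2})$. The coefficients do not depend on (B3), so $e_3\prec Nn^{-1/2}$.

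*Bound on $e_4$.* Fix $t$. Under the same conditioning, Hoeffding's inequality gives
$$\sum_i\zeta_{it}(1-D_{it}\hat w_{it}-\delta_{it})\prec\sqrt N\,N^{-1/2-\epsilon}=N^{-\epsilon}.$$
By (A.2),
$$\sum_i\zeta_{it}\delta_{it}=\sum_{j=1}^K\sum_{l\in\mathbb L_j}\Big[\sum_i\zeta_{it}b^j_{it}\kappa^j_{il}\nu^j_{ilt}\Big]+O_\prec(N^{-\epsilon}).$$
For each $j$, condition on $\mathcal G$, (B1), and (B2) for $\mathbb M,\mathbb L_1,\dots,\mathbb L_{j-1}$. The brackets are then centered and independent across $l$. They are $O_\prec(N^{-1/2-\epsilon})$, because $\sum_i|\kappa^j_{il}|\le C$. Their sum is therefore $O_\prec(N^{-\epsilon})$. Summing over $t$ gives $e_4\prec N^{1-\epsilon}$. This proves (3.4).

*Limit distribution.* The $w_{it}$ are bounded, so $V=O(1)$. Given the treatments, the leading term of (3.4) has variance $(NT)^{-1}\sum_{i,t}D_{it}(w_{it}-\lambda)^2\sigma_{it}^2$. This is an average over units of independent bounded terms, so it equals $V+o_P(1)$. Lyapunov's theorem, applied conditionally on the treatments, gives the normal limit.

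*Variance estimator.* Lemma A.2 gives $\hat m_{it}-m_{it}\prec n^{-1/2}$, and $\hat w_{it}\prec1$. The conditioning used for $e_1$, with Markov's inequality, gives $\sum_{i,t}D_{it}(\hat w_{it}-w_{it})^2E_{it}^2=o_P(N^2)$. By the triangle inequality,
$$\hat V^{1/2}=\Big[\frac1{NT}\sum_{i,t}D_{it}(w_{it}-\lambda)^2E_{it}^2\Big]^{1/2}+o_P(1)=V^{1/2}+o_P(1).\qquad\square$$

**Proof of Theorem 4.1.** In this proof sums run over the whole panel. Extend $a\mapsto\sigma_t^2(a)\{\gamma_t(a)-\lambda\}$ to $\mathbb R^d$ by projecting onto the cube. Let $\psi_t$ be its convolution with a smooth, compactly supported probability kernel of bandwidth $h_0$. Then $\psi_t$ is bounded and $\|\psi_t\|_s\le Ch_0^{-L-1}$.

In Design II, put $\alpha_i=\sigma^2(A_i)\alpha(\tau_i,A_i)$ if $A_i$ is at distance at least $h_0$ from the boundary of the cube. In all other cases put $\alpha_i=0$. Define
$$m_t^v=m_t+v\psi_t/\sqrt{NT},\qquad A_i^v=A_i+v\alpha_i/\sqrt{NT}.$$
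Leave the law of the treatments, and of the outcomes with $D_{it}=0$, unchanged. This gives (a).

Let $\eta_{it}=\psi_t(A_i)+J_{it}'\alpha_i$, which is bounded. Uniformly over $i$, $t$ and bounded $v$,
$$\sqrt{NT}\,\partial_v\,m_t^v(A_i^v)=\eta_{it}+o(1).$$
Only $O(Nh_0)$ units lie within $h_0$ of the boundary. Together with Lemma A.3(a) and Jensen's inequality, this gives
$$\frac1{NT}\sum_{i,t}\{\eta_{it}-\sigma_{it}^2(w_{it}-\lambda)\}^2\to0.$$
Given the treatments, the Fisher information for $v$ is therefore $(NT)^{-1}\sum_{i,t}D_{it}\eta_{it}^2/\sigma_{it}^2+o(1)=V+o_P(1)$. Moreover,
$$\sqrt{NT}\,\partial_v\theta^v=\frac1{NT}\sum_{i,t}D_{it}(w_{it}-\lambda)\eta_{it}+\frac1{NT}\sum_{i,t}(1-D_{it}w_{it})\eta_{it}+o(1).$$
The first average is $V+o_P(1)$. In the second, the part in $\alpha_i$ vanishes by (3.1). The part in $\psi_t$ is an average of bounded centered terms that are independent across units, so it is $o_P(1)$.

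The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the squared mean derivative of the target, divided by the sum of the mean Fisher information and the information of the prior. Apply it given the treatments, with a smooth prior on $[-M,M]$ whose information is $C/M^2$. The Bayes risk, multiplied by $NT$, is at least $V^2/(V+C/M^2)+o_P(1)$. Taking expectations over the treatments gives (b).

The information is bounded and the errors are normal, so model $v$ is contiguous to model $0$. Hence (3.4) holds in model $v$ with $Y_{it}-m_t(A_i)$ in place of $E_{it}$. This adds $vV+o_P(1)$ to its right side. Since $\sqrt{NT}(\theta^v-\theta^0)=vV+o_P(1)$ as well, (c) follows. $\square$

**Proof of Theorem 4.2.** Let $N=T=k^d$, and place the $A_i$ at the centers of the $k^d$ grid cubes of side $1/k$. Let $\rho=k^{-s}/4$. Take a smooth function $0\le\omega\le1$ supported in $(-1/2,1/2)^d$, with $\omega(0)=1$. For signs $\xi_{it}$, put
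$$\Psi_t(a)=\sum_i\xi_{it}\,\omega(k(a-A_i)),\qquad\text{so that}\quad\|\rho\Psi_t\|_s\le C.$$

Let $T_0=\lfloor T/2\rfloor$. For $t\le T_0$, let $m_t(a)$ cycle through the coordinates of $a$, with $p_t=1/2$ in Design I. This secures Assumption 2.3(b). For $t>T_0$, let $m_t=\rho\Psi_t$. The errors are standard normal, and $Y_{it}=0$ when $D_{it}=0$.

In Design I the signs are drawn independently across cells. In Design II, $\xi_{it}=\xi_i$ is drawn independently across units, and the only dates are $T_0+1$ and $\infty$. We compare two priors, which differ in the periods $t>T_0$:

1. $\Pr(\xi=1)=1/2$ and $p_t=1/2+\rho\Psi_t$;
2. $\Pr(\xi=1)=1/2+\rho$ and $p_t=1/2$.

Every resulting model satisfies the assumptions. Under both priors, $\Pr(D=1,\xi=\pm1)=1/4\pm\rho/2$. A sign affects the outcomes only when $D=1$, so the data have the same distribution under the two priors.

The mean of $D\xi$ is also the same under both, but the mean of $\xi$ is $0$ under the first and $2\rho$ under the second. The means $\theta_1,\theta_2$ of $\theta$ thus satisfy $\theta_2-\theta_1=2\rho^2(T-T_0)/T\ge\rho^2$. The standard deviation of $\theta$ is $O(\rho N^{-1/2}+N^{-1})$, which is $o(\rho^2)$ because $s<d/2$.

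The events $\{|\tilde\theta-\theta_j|<\rho^2/3\}$, $j=1,2$, are disjoint, so one of them has probability at most $1/2$. Under the corresponding prior, $|\tilde\theta-\theta|\ge\rho^2/4$ with probability at least $1/2-o(1)$. $\square$

**Proof of Lemma A.1.** (a) Each cube contains a dyadic cube of comparable side, and there are polynomially many such dyadic cubes. Each holds at least $cN|Q|\ge N^\epsilon$ units. These units belong to the given group and have $D_{lu}=1$ independently, with probability at least $c$. Chernoff's bound and a union bound give the claim.

(b) W.o.p., $|F_k|\ge cN$ and $\max_j|F_k|^{-1}\sum_{u\in F_k}|Z_{ju}|^2\le C$. The bound on $\|y'\Lambda^k\|_s$ follows. For a unit vector $y$, $y'e_l^k$ is a linear combination of the independent vectors $Z_{lu}-z_u(A_l)$, $u\in F_k$. Its squared coefficients sum to at most $C/N$, which gives the sub-Gaussian bound. Each coordinate of $e_l^k$ is $O_\prec(N^{-1/2}|\mathbb J|^{-1/2})$, so $|e_l^k|\prec N^{-1/2}$.

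For the lower Lipschitz bound, define
$$\Gamma(y,a)=\frac1{|\mathbb T_0|}\sum_{u\in\mathbb T_0}z_u(y)'z_u(a),\qquad\Lambda(a)=|\mathbb J|^{-1/2}\big(\Gamma(A_j,a)\big)_{j\in\mathbb J}.$$
Apply Hoeffding's inequality to the noise in $Z_{ju}$ and to the random choice of $F_k$, at the points of a polynomially fine grid. Since the gradients are Hölder continuous, we obtain
$$\sup_a\|\nabla\Lambda^k(a)-\nabla\Lambda(a)\|\prec N^{-1/2}.\tag{A.3}$$
It thus suffices to prove the lower bound for $\Lambda$.

For $a\ne a'$ let $f(y)=\{\Gamma(y,a)-\Gamma(y,a')\}/|a-a'|$. Then $\|f\|_s\le C$, and $f(a)-f(a')\ge c|a-a'|$ by Assumption 2.3(b). Some partial derivative of $f$ therefore exceeds $c$ in absolute value at some point. Because $s>1$, it exceeds a smaller constant throughout a cube of side $c$. Hence $|f|\ge c$ at some point, and so on a cube of side $c$. By (a), that cube contains at least $cN$ members of $\mathbb J$. We conclude that
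$$\frac{|\Lambda(a)-\Lambda(a')|^2}{|a-a'|^2}=\frac1{|\mathbb J|}\sum_{j\in\mathbb J}f(A_j)^2\ge c.$$

(c) Recall that $h\ge N^{-1/2+\epsilon}$. By (b), $\mathcal N_i$ contains every $l\notin\mathbb J$ with $|A_l-A_i|\le ch$, and no $l$ with $|A_l-A_i|>Ch$. The counts follow from (a) and Assumption 2.3(a).

Take a cube in $[0,1]^d$ of side $ch$ that contains $A_i$, and rescale it by $a\mapsto(a-A_i)/h$. By equivalence of norms on polynomials, $|P|\ge c$ at some point of the rescaled cube. Since $P$ is Lipschitz there, $|P|\ge c$ on a subcube of side $c$. By (a), that subcube contains at least $cn$ of the points $y_l$, $l\in\mathbb S$. The argument for $h_0$ is identical, because never treated means $D_{lT}=1$.

(d) For $l\in\mathcal C_i$ put $y_l=(A_l-A_i)/h_0$. By (b) and (A.3),
$$(\hat\Lambda_l^0-\hat\Lambda_i^0)/h_0=\nabla\Lambda(A_i)y_l+o(1).$$
The second-moment matrix of these vectors is therefore $\nabla\Lambda(A_i)\Sigma\nabla\Lambda(A_i)'+o(1)$ in spectral norm, where $\Sigma$ has eigenvalues in $[c,C]$ by (c). Its $(d+1)$th eigenvalue is $o(1)$, which implies $\|(I-H_iH_i')\nabla\Lambda(A_i)\|=o(1)$. The singular values of $\nabla\Lambda(A_i)$ lie in $[c,C]$ by the Lipschitz bounds for $\Lambda$. So do those of $H_i'\nabla\Lambda(A_i)$ and, by (A.3), those of $\Phi_i^k$. $\square$

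**Proof of Lemma A.2.** Consider one of the regressions, with coordinates $x_{il}^k$ and weights $\kappa_l$. Put $\phi(a)=H_i'\{\Lambda^k(a)-\Lambda^k(A_i)\}$. Then
$$hx_{il}^k=\phi(A_l)+H_i'(e_l^k-e_i^k),$$
so $x_{il}^k=\Phi_i^ky_l+o(1)$. By Lemma A.1(c) and (d), the regressors are bounded and their Gram matrix has smallest eigenvalue at least $cn$. Thus $|\kappa_l|\le C/n$. A nonzero weight requires $|A_l-A_i|\le Ch$, which gives the counts in (a). Least squares also gives $\sum_l\kappa_lP(hx_{il}^k)=P(0)$ for every polynomial $P$ of degree at most $L$.

Let $\|f\|_s\le1$, and let $\bar f$ and $\bar\phi$ be the Taylor polynomials of degree $L$ of $f$ and $\phi$ at $A_i$. By Lemma A.1(d), $\bar\phi$ has a local inverse on a ball of fixed radius, with bounded derivatives up to order $L+1$. Let $P$ be the Taylor polynomial of degree $L$ of $\bar f\circ\bar\phi^{-1}$ at zero. It has bounded coefficients and satisfies
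$$P(0)=f(A_i),\qquad\nabla P(0)'=\nabla f(A_i)'(\Phi_i^k)^{-1},\qquad f(A_l)=P(\phi(A_l))+O(h^s)\ \text{ for }l\in\mathcal N_i.$$
Consequently,
$$\begin{aligned}\sum_l\kappa_lf(A_l)-f(A_i)&=\sum_l\kappa_l\{P(\phi(A_l))-P(hx_{il}^k)\}+O(h^s)\\&=\nabla f(A_i)'(\Phi_i^k)^{-1}H_i'\Big(e_i^k-\sum_l\kappa_le_l^k\Big)+O_\prec(h^s+hN^{-1/2}).\end{aligned}$$
The bounds do not depend on $f$, so (b) follows from (A.1).

For (c), take $k=1$ and $f=m_t$. It remains to bound $\sum_l\kappa_lH_i'e_l^1$. Let $\bar\kappa_l$ be the weights computed on the same units from the coordinates $\phi(A_l)/h$. These coordinates differ from $x_{il}^1$ by $O_\prec(N^{-1/2}/h)$. The bound on the Gram matrix then gives $\kappa_l-\bar\kappa_l\prec N^{-1/2}/(hn)$.

The $\bar\kappa_l$ depend only on $\mathcal G$ and (B2), so they are conditionally independent of the $e_l^1$. Hoeffding's inequality yields
$$\sum_l\kappa_lH_i'e_l^1\prec(Nn)^{-1/2}+(Nh)^{-1}.$$
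Now apply (A.1). The dependence claimed for $\zeta_{it}$ holds because $\zeta_{it}=\sum_l\kappa^M_{ilt}m_t(A_l)-m_t(A_i)-\nabla m_t(A_i)'\varepsilon_i$. $\square$

**Proof of Lemma A.3.** (a) Design I is immediate, so consider Design II. Assumption 2.3(b) gives $J'\Delta_\tau J\succeq cT\,I$ for all $\tau$. Hence $R_\tau$ has bounded spectral norm and entries $O(1/T)$.

Each matrix $\Delta_\tau-\Delta_\tau R_\tau\Delta_\tau$ is an orthogonal projection that annihilates $J$. Let $\bar M$ be their average under $\pi$, and let $b$ be the second bracket in (3.2). We have $\bar M\succeq\pi_\infty(I-R_\infty)$, so $R_\infty+\bar M\succeq cI$ and $|\gamma|\le C\sqrt T$. Also $J'b=0$ and $J'\bar M=0$. It follows that $J'\gamma=0$ and $\bar M\gamma=b$.

For $w(\tau)=\gamma+r(\tau)$,
$$\Delta_\tau w(\tau)=(\Delta_\tau-\Delta_\tau R_\tau\Delta_\tau)\gamma+\Delta_\tau R_\tau\mathbf 1.$$
The average of this vector under $\pi$ is $\mathbf 1$, and multiplying it by $J'$ gives $J'\mathbf 1$. So (3.1) holds.

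We have $r(\tau)=J\alpha(\tau,a)$, where $\alpha(\tau,a)=(J'\Delta_\tau J)^{-1}J'(\mathbf 1-\Delta_\tau\gamma)$ is bounded. Then $\gamma_t$ is bounded too, because
$$p_t\gamma_t=1-\sum_{\tau>t}\pi_\tau r_t(\tau).\tag{A.4}$$
If $\tilde w$ also satisfies (3.1), the two constraints give $\sum_t\mathrm E[D_t(\tilde w_t-w_t)(\gamma_t+\nabla m_t'\alpha)]=0$. Hence $w$ is the minimizer.

Finally, we record a perturbation bound. Suppose $J/\sqrt T$ changes by a small amount $\eta$ in spectral norm. Suppose also that, with $J$ held fixed, changing $\pi$ moves the $\pi$-averages of $\Delta_\tau$, $\Delta_\tau R_\tau$ and $\Delta_\tau R_\tau\Delta_\tau$ by at most $\eta$ in that norm. After normalization, every matrix inverted in (3.2) has eigenvalues bounded away from zero. So $\gamma$ and each $r(\tau)$ change by at most $C\eta\sqrt T$ in Euclidean norm. Moving from $a$ to $a'$ gives $\eta\le C|a-a'|^{s_1}$, which completes (a).

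*Accuracy of $\hat r$ in Design II.* Let $J=J(A_i)$. Let $\Sigma$ be the sample covariance matrix of $(A_l-A_i)/h_0$ over the never-treated $l\in\mathcal C_i$. Its eigenvalues lie in $[c,C]$ by Lemma A.1(c). A first-order expansion gives
$$\hat J_i=J\Sigma(\Phi_i^0)'+W_1+W_2.$$
Here $W_1$ has entries $o(1)$, and $W_2$ is the contribution of the errors. Every submatrix of $(E_{lu})$ has spectral norm at most $C\sqrt N$ w.o.p. Thus
$$\|W_2\|\le\frac{C\sqrt N}{h_0\sqrt{Nh_0^d}}=o(\sqrt T).$$
This step needs no independence between the errors and $\mathcal C_i$. Formula (3.2) is unchanged when $J$ is multiplied on the right by an invertible matrix, so the factor $\Sigma(\Phi_i^0)'$ is harmless.

Given $\mathcal G_0$, the dates in $\mathcal C_i$ are independent, and their laws are within $Ch_0$ of $\pi(A_i)$ in total variation. Apply Hoeffding's inequality entry by entry. The empirical average of $\Delta_\tau$ has diagonal errors $o(1)$. Those of $\Delta_\tau R_\tau$ and $\Delta_\tau R_\tau\Delta_\tau$ have entrywise errors $o(1/T)$. All three errors are therefore $o(1)$ in spectral norm, and the perturbation bound gives
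$$\max_\tau\sum_{u\le T}\{\hat r_{iu}(\tau)-r_u(\tau)\}^2=o(N)\quad\text{w.o.p.}\tag{A.5}$$
Moreover, $|\hat r_{iu}(\tau)|$ is at most $C$ times the norm of row $u$ of $\hat J_i$. That norm is at most $C\max_{l,u}|D_{lu}Y_{lu}|/h_0\prec1$. In Design I both statements are trivial.

(c) Write $p=p_t(A_i)$ and $\bar p=\bar p_{it}$. The weights $\kappa^0_{il}$ are $\mathcal G_0$-measurable. Lemma A.2 and Hoeffding's inequality give $\bar p-p\prec n^{-1/2}$. Induction in (3.3) then gives $\max_\tau|\hat w^j_{it}(\tau)|\prec1$.

Holding the function $\hat w^j_{it}(\cdot)$ fixed, define
$$f_j(a)=p_t(a)\hat w^j_{it}\ \text{ in Design I},\qquad f_j(a)=\sum_{\tau>t}\pi_\tau(a)\hat w^j_{it}(\tau)\ \text{ in Design II}.$$
Assumption 2.2 gives $\|f_j\|_s\prec1$. Put
$$\delta^j=1-f_j(A_i),\qquad\nu^j_{ilt}=D_{lt}\hat w^{j-1}_{it}(\tau_l)-f_{j-1}(A_l).$$
Then $\delta_{it}=\delta^K$, and $\nu^j_{ilt}$ has the stated properties.

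By Lemma A.2(b), the bracket in (3.3) equals $\delta^{j-1}-\sum_l\kappa^j_{il}\nu^j_{ilt}+O_\prec(N^{-1/2})$. The update adds a constant to the weight function, which changes $f_{j-1}(A_i)$ by $p$ times that constant. Therefore
$$\delta^j=\Big(1-\frac p{\bar p}\Big)\delta^{j-1}+\frac p{\bar p}\sum_{l\in\mathbb L_j}\kappa^j_{il}\nu^j_{ilt}+O_\prec(N^{-1/2}).$$
Iterate this $K$ times. The initial term is $(1-p/\bar p)^K\delta^0\prec n^{-K/2}\le N^{-1/2}$. We obtain (A.2) with $b^j_{it}=(p/\bar p)(1-p/\bar p)^{K-j}$. Hoeffding's inequality then gives $\delta_{it}\prec n^{-1/2}$.

(b) The sup-norm bound was shown above. Write $\hat w^K_{it}(\tau)=\hat\gamma_{it}+\hat r_{it}(\tau)$. Comparing the definition of $\delta_{it}$ with (A.4) gives
$$p\,(\hat\gamma_{it}-\gamma_t)=-\delta_{it}-\sum_{\tau>t}\pi_\tau(A_i)\{\hat r_{it}(\tau)-r_t(\tau)\},$$
where the last sum is absent in Design I. Square this identity, sum over $t\in S$, and apply Jensen's inequality, (A.5) and part (c). The result is $\sum_{t\in S}(\hat\gamma_{it}-\gamma_t)^2=o(N)$ w.o.p. Together with (A.5), this proves (b). $\square$

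## References

Abadie, A., A. Agarwal, R. Dwivedi and A. Shah (2024). Doubly robust inference in causal latent factor models. arXiv:2402.11652.

Arkhangelsky, D., S. Athey, D. Hirshberg, G. Imbens and S. Wager (2021). Synthetic difference-in-differences. *American Economic Review* 111.

Athey, S. and G. Imbens (2025). Identification of average treatment effects in nonparametric panel models. arXiv:2503.19873.

Beyhum, J. and M. Mugnier (2024). Inference after discretizing time-varying unobserved heterogeneity. arXiv:2412.07352.

Borusyak, K., X. Jaravel and J. Spiess (2024). Revisiting event-study designs: robust and efficient estimation. *Review of Economic Studies* 91.

Chernozhukov, V., C. Hansen, Y. Liao and Y. Zhu (2023). Inference for low-rank models. *Annals of Statistics* 51, 1309–1330.

Choi, J., H. Kwon and Y. Liao (2024). Inference for low-rank completion without sample splitting with application to treatment effect estimation. *Journal of Econometrics* 240.

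Deaner, B., C.-W. Hsiang and A. Zeleneev (2025). Simple specification-free causal inference in large panels. arXiv:2503.20769.

Feng, Y. (2020). Causal inference in possibly nonlinear factor models. arXiv:2008.13651.

Fernández-Val, I., H. Freeman and M. Weidner (2021). Low-rank approximations of nonseparable panel models. *Econometrics Journal* 24, C40–C77.

Freeman, H. and D. Kristensen (2026). Inference on linear regressions with two-way unobserved heterogeneity. arXiv:2605.06491.

Gill, R. and B. Levit (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66.

McClean, A., S. Balakrishnan, E. Kennedy and L. Wasserman (2024). Double cross-fit doubly robust estimators: beyond series regression. arXiv:2403.15175.

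Newey, W. and J. Robins (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Robins, J., L. Li, E. Tchetgen Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2.

Robins, J., A. Rotnitzky and L. Zhao (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89.

Robins, J., E. Tchetgen Tchetgen, L. Li and A. van der Vaart (2009). Semiparametric minimax rates. *Electronic Journal of Statistics* 3.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.

Zhang, Y., E. Levina and J. Zhu (2017). Estimating network edge probabilities by neighbourhood smoothing. *Biometrika* 104.
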